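# Size-independent ergodicity of mean-field jump systems beyond the perturbative regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monmarché proved that Markov particles with a sufficiently small jump interaction converge to equilibrium at a rate independent of their number. We remove the smallness assumption. For smooth mean-field interactions satisfying a relative entropy bound, a size-independent rate holds if and only if the limiting nonlinear equation converges exponentially. The state space is general and no reversibility is assumed. We also settle his question on interactions that are Lipschitz only in weighted total variation. The answer is positive with a moment bound of any order $p>1$, and negative without it.

## 1. Results

### 1.1 Setting

We use the framework of [M], with the numbering of its arXiv version. Write $\|\sigma\|=|\sigma|(1)$ and $\|\sigma\|_V=|\sigma|(V)$. The optimal transport cost for a cost function $c$ is denoted $\mathcal W_c$.

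Particle $i\le N$ lives in a Polish space $E_i$. It follows a càdlàg Feller process with semigroup $P^i_t$, called the *free motion*, and carries an independent Poisson clock of rate $\lambda$. When this clock rings in configuration $x$, the particle jumps according to a Markov kernel $K_i(x,\cdot)$. Since $K_i(x,\cdot)$ may charge $x_i$, this covers all jump rates bounded by $\lambda$. Let $R_t$ be the semigroup of the system.

Given measurable $V_i:E_i\to[1,\infty)$, set
$$\bar V(x)=\frac1N\sum_iV_i(x_i),\qquad \Sigma(x,y)=\bar V(x)+\bar V(y),$$
$$d(x,y)=\frac1N\sum_i1_{x_i\ne y_i}\big(V_i(x_i)+V_i(y_i)\big),\qquad \Delta=d+\frac{\#\{i:x_i\ne y_i\}}N\,\Sigma .$$
Thus $N\Delta$ is the cost $\bar d_{\mathcal V}$ of [M]. Note that $d\le\Sigma$ and $\Delta\le\Sigma\min(d,2)$.

Fix $\rho,t_0,\alpha>0$, $\rho_*\ge0$, $\eta\in[0,1)$ and $M,\gamma\ge1$, all independent of $N$. Put $\bar M=M/(1-\eta)$ and $\bar\rho=\rho(1-\eta)$. The basic hypotheses are:

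- **(H1)** $R_tV_i\le e^{-\rho t}V_i+\rho\int_0^te^{-\rho(t-s)}(\eta R_s\bar V+M)\,ds$.
- **(H2)** $V_i\le\gamma V_i(x_i)$ holds $K_i(x,\cdot)$-almost surely.
- **(H3)** $\|\delta_uP^i_{t_0}-\delta_vP^i_{t_0}\|\le2(1-\alpha)$ whenever $V_i(u)+V_i(v)\le16(1+\eta)M/(1-\eta)^2$.
- **(H4$_p$)** $P_t^iV_i^p\le e^{\rho_*t}V_i^p$.

The property we study is the following.

**(P)** There are $C,c>0$ and $N_0$ such that, for $N\ge N_0$, the system has a unique invariant law $\pi_N$ and
$$\mathcal W_\Delta(\delta_xR_t,\pi_N)\le Ce^{-ct}\bar V(x)\qquad\text{for all }x,t.$$

In particular, (P) gives $\|\delta_xR_t-\pi_N\|\le CNe^{-ct}\bar V(x)$.

The system is *mean-field* if $(E_i,P^i,V_i)=(E,P,V)$ and $K_i(x,\cdot)=K_{\mu_x}(x_i,\cdot)$, where $\mu_x=\frac1N\sum_j\delta_{x_j}$. Here $K_\nu$ is a measurable family of kernels indexed by $\mathcal P_V=\{\nu:\nu(V)<\infty\}$, and (H2) is required of every $K_\nu$. The limiting equation is
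$$m_t=m_0P_t+\lambda\int_0^t(m_sK_{m_s}-m_s)P_{t-s}\,ds. \tag{1}$$
Write $m_t=\Phi_tm_0$ and $\mathcal B=\{\mu:\mu(V)\le4\bar M\}$. We use two forms of stability.

**(N)** There is an equilibrium $\mu_*\in\mathcal P_V$ with $\|\Phi_t\mu-\mu_*\|_V\le Ce^{-ct}\mu(V)$ for all $\mu\in\mathcal P_V$.

**(S)** $\|\Phi_t\mu-\Phi_t\nu\|_V\le Ce^{-ct}\|\mu-\nu\|_V$ for all $\mu,\nu\in\mathcal B$.

### 1.2 Previous results

Under Lyapunov and Doeblin conditions as above, with $p=1$, Monmarché proves two results for **small** $\theta$:

- (N) holds if $\|K_\mu(u,\cdot)-K_\nu(u,\cdot)\|\le\theta\|\mu-\nu\|_V$ [M, Theorem 3].
- (P) holds if $\|K_i(x,\cdot)-K_i(y,\cdot)\|\le\theta\,\#\{j:x_j\ne y_j\}/N$ whenever $x_i=y_i$ [M, Theorem 5].

The second condition excludes interaction through an unbounded observable. After Theorem 5 he asks whether it can be weakened to its weighted analogue, (2) below. Related results for weak interactions include [Bu, EGZ, DEGZ].

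Without smallness, the closest results I know are of three kinds.

1. Stability of the limit gives a uniform-in-time weak error of order $1/N$. This is due to Delarue and Tse [DT] for diffusions on the torus, and to Cohen and Huffman [CH] for finite state spaces. These estimates concern observables of the empirical measure, not the relaxation rate of the $N$-particle law.
2. Barbour, Brightwell and Luczak [BBL] and Jonasson [J] prove cutoff for chains governed by a finite-dimensional differential equation with a stable fixed point. Where they apply, their mixing times are more precise than ours.
3. For a class of mean-field gradient flows, Monmarché [M2] proves that a uniform log-Sobolev inequality is equivalent to a nonlinear Łojasiewicz inequality. This addresses a conjecture of [DGPS] and relies on the Gibbs structure.

### 1.3 New results

The first theorem uses the infinitesimal form of (H1), which is how the Lyapunov conditions are verified in [M].

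**(H1′)** There is a measurable $\ell$ with $|\ell|\le CV$ such that $P_tV\le V+\int_0^tP_s\ell\,ds$ and
$$\ell+\lambda(K_\nu V-V)\le-\rho\,(V-\eta\,\nu(V)-M)\qquad\text{for all }\nu\in\mathcal P_V.$$

One takes for $\ell$ the free generator applied to $V$, truncated from below if necessary. The next two conditions are regularity assumptions, with **no restriction on the size of the constants**.

**(E)** There is a measurable map $\psi$ from $E^2$ to a separable Hilbert space, with $|\psi(u,v)|\le L\sqrt{V(v)}$, such that the relative entropy satisfies
$$\mathrm{KL}\big(K_\mu(u,\cdot)\,\big\|\,K_\nu(u,\cdot)\big)\le\Big|\int\psi(u,v)\,(\mu-\nu)(dv)\Big|^2 .$$

**(D)** For each $\mu_*\in\mathcal B$ there is a signed kernel $D$ with $|D|V\le CV$ such that, for $\mu,\nu\in\mathcal B$,
$$\|\mu K_\mu-\nu K_\nu-(\mu-\nu)D\|_V\le C\big(\|\mu-\mu_*\|_V+\|\nu-\mu_*\|_V\big)\|\mu-\nu\|_V .$$

Under (D), let $Q_t$ be the semigroup obtained by perturbing $P_t$ by $\lambda(D-I)$. At an equilibrium $\mu_*$, it is the linearization of (1).

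**Theorem 1.** *Consider a mean-field system satisfying (H1′), (H2), (H3), (E), and (H4$_p$) for some $p>1$. Then*
$$\mathrm{(S)}\ \Longrightarrow\ \mathrm{(P)}\ \Longrightarrow\ \mathrm{(N)}.$$
*If (D) also holds, these three properties are equivalent to each other and to the following one.*

**(LS)** *There is an equilibrium $\mu_*$ with $\sup_{\mu\in\mathcal B}\|\Phi_t\mu-\mu_*\|_V\to0$, and $\|\sigma Q_t\|_V\le Ce^{-ct}\|\sigma\|_V$ for all $\sigma$ of total mass zero.*

For this class, the conclusions of Theorems 3 and 5 of [M] are therefore equivalent at every interaction strength.

The next result concerns the question of [M]. The particles need not be exchangeable, and (E) and (D) are not assumed.

**Theorem 2.** *Assume (H1)–(H3), and (H4$_p$) for some $p>1$. There is $\theta_*>0$ such that, if $\theta\le\theta_*$ and*
$$\|K_i(x,\cdot)-K_i(y,\cdot)\|\le\theta\,\Delta(x,y)\qquad\text{whenever }x_i=y_i, \tag{2}$$
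*then (P) holds with $N_0=1$. The constants $\theta_*,C,c$ depend only on $\lambda$, $p$ and the constants in (H1)–(H4$_p$).*

Neither $p>1$ in Theorem 2 nor (E) in Theorem 1 can simply be dropped.

**Theorem 3.**

*(a) For every $\theta\in(0,1/2]$ there is a mean-field system with the following properties. It satisfies (2). It satisfies (H1), (H1′), (H2), (H3) and (H4$_1$), with constants independent of $\theta$. For all large $N$ and suitable $x,y$,*
$$\liminf_{t\to\infty}\frac1t\log\|\delta_xR_t-\delta_yR_t\|\ge-C\,\frac{\log\log N}{\log N}.$$

*(b) There is a mean-field system with $V=1$ that satisfies (H3), (D), (N) and (S), with $K_\nu$ Lipschitz in total variation, for which $\sup_x\|\delta_xR_t-\pi_N\|\ge1$ for all $t\le e^{cN}$ and all large $N$.*

We keep the bounded interacting jump rates of [M], and we do not identify the optimal rate in (P).

### 1.4 Examples

Suppose jumps from $u$ to $dz$ occur at rate
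$$f\Big(u,z,\int w(u,z,v)\,\nu(dv)\Big)\,\Pi(u,dz).$$
Here $\Pi$ is a Markov kernel satisfying (H2), and $|w|\le C\sqrt{V(v)}$. The function $f$ is bounded above and away from zero, and uniformly Lipschitz in its last argument.

Take $\lambda=2\sup f$, and view a jump as a proposal from $\Pi$ accepted with probability $f/\lambda$. The entropy in (E) is then at most $C\int\Pi(u,dz)\,|\int w\,d(\mu-\nu)|^2$. Representing $z$ by a uniform random variable gives (E) with Hilbert space $L^2[0,1]$. Condition (D) holds if $f$ also has a uniformly Lipschitz derivative in its last argument.

For instance, let $u\in[0,1]$ follow $\dot u=-u$ and jump to $1$ at rate $f(y)$, where $y$ is the mean position and $f>0$ is $C^2$. Take $V=1$, and put the constant rate $\frac12\min f$ into the free motion, which gives (H3). In the limit, $\dot y=f(y)(1-y)-y$. By Duhamel's formula, (N) is equivalent to global exponential convergence for this scalar equation. So (P) holds exactly when its right-hand side has a single zero in $[0,1]$, with negative derivative there. This includes every decreasing $f$, however steep.

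Theorem 2 applies to the particle version of the run-and-tumble model of [M, §4.1] at small coupling. There the interaction is through the barycentre, so [M, Theorem 5] does not apply.

### 1.5 Method

We contract a cost comparable to $d^\epsilon$, for a small $\epsilon>0$. Off the diagonal this cost is at least $N^{-\epsilon}$, so events of polynomially small probability can be absorbed.

For Theorem 1 there are two scales. When $d\gg N^{-1/2}$, stability of (1) gives the contraction. When $d\lesssim N^{-1/2}$, we force one system to use the empirical measure of the other, at an entropy cost of order $Nd^2$.

We borrow the proof of Harris' theorem from [HM], couplings by change of measure from [HMS, BKS], concave costs from [Eb], and the comparison with independent particles from [Sz].

## 2. Tools

In Sections 2–5 we assume (H1)–(H3) and (H4$_p$) with $p>1$. Section 4.1 shows that (H1′) implies (H1). Constants never depend on $N$ or on the initial configurations. Unless stated otherwise, they may depend on a fixed horizon $T\in t_0\mathbb N$.

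**Transport costs.** Refine the Polish topology of $E_i$, keeping its Borel sets, so that $V_i$ is continuous. All costs below are then lower semicontinuous, so optimal couplings exist. When the cost is a metric, the Kantorovich–Rubinstein theorem [V, Theorem 1.14] gives $\mathcal W_c(\mu,\nu)=\sup_f(\mu-\nu)(f)$, the supremum being over 1-Lipschitz $f$. Hence, for measures of equal mass, $\mathcal W_c$ is a seminorm of $\mu-\nu$. Also, a contraction estimate for Dirac masses extends to all initial laws.

### 2.1 Construction of couplings

Coupled systems use the same clocks. Each ring carries an independent uniform mark in $[0,1]$. Call the multiples of $t_0$ *grid times*.

At each grid time, and after each of its own rings, a particle draws a *segment*: a path of duration $t_0$ started from its current position. It follows this segment until its next ring or the next grid time. At a ring $s$, we write $X_{s-}$ for the configuration given by the current segments. No draw uses the future of the clocks.

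A process $X$ is *admissible* if:

- each segment has the law of the free motion, given the marked clocks and all earlier draws;
- each jump multiplies $V_i$ by at most $\gamma$.

If, in addition, each jump has law $K_i(X_{s-},\cdot)$ given the past, then $X$ is the particle system.

Put $g=\rho_*+\lambda\gamma^p$. For an admissible process started at $x$ and $1\le r\le p$,
$$\mathbb EV_i(X^i_t)^r\le e^{gt}V_i(x_i)^r,\qquad \mathbb E\bar V(X_t)^r\le e^{gt}\bar V(x)^r. \tag{3}$$
The first bound follows by conditioning on the clocks, and it also holds when restarted from a ring of $i$. The second follows from Minkowski's inequality.

Two admissible processes $X,Y$ are *paired* if the segments of $X^i$ and $Y^i$ are drawn together as follows. If their starting points agree, the segments are identical. Otherwise we couple their endpoints maximally and then draw each path given its endpoint.

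A *split* of $i$ is a ring $s$ with $X^i_{s-}=Y^i_{s-}$ and $X_s^i\ne Y_s^i$. Equal coordinates can separate only by a split.

The *basic coupling* is the paired construction in which the jumps are also maximally coupled. Let $e_i(s)$ be half the total variation distance between the two jump laws that a ring of $i$ at time $s$ would use. We arrange that the two jumps differ exactly when the mark is below $e_i(s)$.

### 2.2 Moments

Average (H1) over $i$ and apply Gronwall's lemma. Then insert the result back into (H1). This gives
$$\begin{aligned}R_t\bar V&\le e^{-\bar\rho t}\bar V+(1-e^{-\bar\rho t})\bar M,\\ R_tV_i&\le e^{-\rho t}V_i+(e^{-\bar\rho t}-e^{-\rho t})\bar V+(1-e^{-\bar\rho t})\bar M.\end{aligned} \tag{4}$$
As in [M, Lemma 6], set $W_i=V_i+\frac{2\eta}{1-\eta}\bar V$. Using $e^{-\bar\rho t}-e^{-\rho t}\le\rho\eta te^{-\bar\rho t}$ and $1+\bar\rho t/2\le e^{\bar\rho t/2}$, we get
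$$R_tW_i\le e^{-\bar\rho t/2}W_i+(1-e^{-\bar\rho t/2})\frac{2(1+\eta)M}{(1-\eta)^2}. \tag{5}$$

**Lemma 4.** *There is $q\in(1,4/3]$ with $q<p$ such that, with $S(x)=\frac1N\big(\sum_iV_i(x_i)^q\big)^{1/q}$, for all $t\geq 0$,*
$$R_t\bar V^q\le Ce^{-ct}\bar V^q+C,\qquad R_tS^q\le Ce^{-ct}S^q+CN^{1-q}.$$

*Proof.* Choose $t_1$ with $e^{-\bar\rho t_1}\le1/8$. By (4), $R_{t_1}V_i\le A_i:=\frac18V_i+\frac18\bar V+\bar M$. Write $q=1-s+sp$. Hölder's inequality, (3) and Young's inequality give
$$R_{t_1}V_i^q\le e^{gt_1s}A_i^{1-s}V_i^{ps}\le e^{gt_1s}\big(A_i^q+psV_i^q\big).$$
By convexity, $A_i^q\le\frac18V_i^q+\frac18\bar V^q+C$. Choose $s>0$ so small that $q\le4/3$, $q<p$ and $e^{gt_1s}(\frac14+ps)\le\frac12$.

Averaging over $i$ shows that $F=\frac1N\sum_iV_i^q=N^{q-1}S^q$ satisfies $R_{t_1}F\le F/2+C$. The same computation with $\bar V$ in place of $V_i$ gives this inequality for $F=\bar V^q$. Iterate, and use (3) for intermediate times. ∎

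From now on, set
$$\beta=1-1/q\le\tfrac14,\qquad \epsilon=\beta^2/2,\qquad G=\{x:\bar V(x)\le4\bar M\}.$$
Note that $N^{-\beta}\le S\le\bar V$.

The von Bahr–Esseen inequality [BE] states that $\mathbb E|\sum Z_i|^q\le2\sum\mathbb E|Z_i|^q$ for independent centred variables $Z_i$. Hence independent variables $\xi_i$ with $\|\xi_i\|_{L^q}\le AV_i(x_i)$ satisfy
$$\mathbb E\Big|\frac1N\sum_i(\xi_i-\mathbb E\xi_i)\Big|\le4A\,S(x). \tag{6}$$

The next lemma deals with the dependence between the variables $V_i(X^i_t)$.

**Lemma 5.** *Let $X$ be admissible. On an extension of the probability space there are variables $\Xi_i\ge1$ such that, at all ring and grid times $s\le T$,*
$$V_i(X^i_{s-})\vee V_i(X^i_s)\le\Xi_iV_i(X_0^i).$$
*The pairs formed by $\Xi_i$ and the marked clock of $i$ are i.i.d. and independent of $X_0$. The law of $\Xi_i$ depends only on $T$ and the constants, and $\mathbb E\Xi^q<\infty$.*

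*Proof.* Condition on $X_0$ and the marked clocks, and list the segments in the order in which they are drawn. For a segment $Z$ of particle $i$, let $\xi$ be the maximum of $V_i(Z_t)/V_i(Z_0)$ over the finitely many ring and grid times that it covers.

Given the earlier draws, $e^{-\rho_*t}V_i(Z_t)^p$ is a supermartingale. So the conditional probability of $\{\xi>z\}$ is at most $\min(1,e^{\rho_*t_0}z^{-p})$. A randomized quantile transform gives $\zeta\ge\xi$ with exactly this conditional tail. The variables $\zeta$ are therefore i.i.d. and independent of $X_0$ and the marked clocks.

If clock $i$ rings $n_i$ times, let $\Xi_i=\gamma^{n_i}\prod\zeta$, with the product taken over the $n_i+T/t_0$ segments of particle $i$. Its $q$-th moment is finite because $q<p$ and $n_i$ is Poisson. ∎

Put $H=4\bar M\,\mathbb E\Xi+1$. For paired processes, let $\tau$ be the first ring $s$ at which $\bar V(X_{s-})\vee\bar V(Y_{s-})>H$. Suppose they start at $x,y\in G$, and write $\mathsf s=S(x)+S(y)$. Then
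$$\mathbb P(\tau\le T)\le C\mathsf s,\qquad \mathbb E\big[d(X_T,Y_T)^{\epsilon'};\tau\le T\big]\le C\mathsf s^{1/2}\quad(0<\epsilon'\le\tfrac12). \tag{7}$$
The first bound follows from Lemma 5 and (6). The second follows from Cauchy–Schwarz, $d^{2\epsilon'}\le\Sigma$ and (3).

### 2.3 Merging and splitting

The following is the argument of [HM].

**Lemma 6.** *Let $w_k\ge1$ be adapted to a filtration $(\mathcal G_k)$, with $w_0$ deterministic, and let $U_k\in\mathcal G_k$ be decreasing events. Suppose that, for some $\kappa<1$ and $a,b>0$,*
$$\mathbb E[w_{k+1}\mid\mathcal G_k]\le\kappa w_k+(1-\kappa)b,\qquad \mathbb P(U_{k+1}\mid\mathcal G_k)\le1-a\ \text{ on }\{w_k\le2b\}.$$
*Then $\mathbb E[w_n;U_n]\le Ce^{-cn}w_0$, where $C,c$ depend only on $\kappa,a,b$.*

*Proof.* Put $B=2b/a$ and consider the conditional mean of $(B+w_{k+1})1_{U_{k+1}}$. It vanishes off $U_k$. If $w_k\le2b$, it is at most $(1-a/2)B+\kappa w_k$. If $w_k>2b$, it is at most
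$$B+\frac{1+\kappa}2w_k\le\frac{B+(1+\kappa)b}{B+2b}\,(B+w_k).$$
So $\mathbb E[B+w_k;U_k]$ decays geometrically. ∎

For paired processes, let $U^i$ be the event that $X^i$ and $Y^i$ differ at all grid times in $[0,T]$. From a pair of points covered by (H3), they agree at the next grid time with probability at least $\alpha e^{-\lambda t_0}$.

For two paired particle systems started at $x,y\in G$, apply Lemma 6 to $W_i(X)+W_i(Y)$ at grid times, using (5). This gives
$$\mathbb E\big[V_i(X^i_T)+V_i(Y^i_T);U^i\big]\le Ce^{-cT}\,1_{x_i\ne y_i}\big(V_i(x_i)+V_i(y_i)\big), \tag{8}$$
with $C,c$ **independent of $T$**.

Let $\sigma_i$ be the time of the first split of $i$, and set
$$B_t=\frac1N\sum_i1_{\sigma_i\le t}\big(V_i(X_t^i)+V_i(Y_t^i)\big),\qquad \chi_s=1\{\tau\ge s,\ \bar V(X_{s-})\vee\bar V(Y_{s-})\le H\}.$$

**Lemma 7.** *In a basic coupling, with any value of $H$, suppose that for all $s\le T$*
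$$I(s):=\mathbb E\Big[\frac{\chi_s}N\sum_i1_{X^i_s=Y^i_s}V_i(X^i_s)\,e_i(s)\Big]\le A\,\mathbb E[\chi_s\,d(X_s,Y_s)]+A'.$$
*Then $\mathbb E[B_t;\tau>t]\le Ce^{CA}\big(A\,\mathbb Ed(X_0,Y_0)+A'\big)$ for $t\le T$.*

*Proof.* Let $b(t)=\mathbb E[B_t;\tau>t]$. On $\{\sigma_i\le t<\tau\}$ we have $\chi_{\sigma_i}=1$. Restart (3) at $\sigma_i$: the conditional mean weight of the pair at time $t$ is at most $2\gamma e^{gT}V_i(X^i_{\sigma_i-})$. Splits of $i$ have intensity $\lambda e_i(s)1_{X^i_s=Y^i_s}$. Hence
$$b(t)\le2\gamma\lambda e^{gT}\int_0^tI(s)\,ds.$$
A pair that differs at time $s$ either differed initially or has split. So (3) gives $\mathbb E[\chi_sd(X_s,Y_s)]\le e^{gT}\mathbb Ed(X_0,Y_0)+b(s)$. Gronwall's lemma concludes. ∎

## 3. A criterion for (P)

By Lemma 4 and Jensen's inequality, there is $T_0$ such that, for $T\ge T_0$,
$$e^{-\bar\rho T}\le\tfrac14,\qquad R_TS^\beta\le\tfrac14S^\beta+CN^{-2\epsilon}. \tag{9}$$

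**Proposition 8.** *Let $T\ge T_0$, $A\geq 1$ and $\kappa<1$ be independent of $N$. Let $\phi=\phi_N$ be concave and increasing, with $r^\epsilon\le\phi(r)\le Ar^\epsilon$. Suppose that, for all $x,y\in G$,*

*(a) $R_T(x,G^c)\le AS(x)$;*

*(b) $\mathcal W_{\phi(d)}(\delta_xR_T,\delta_yR_T)\le\kappa\,\phi(d(x,y))+A\,(S(x)+S(y))^{1/4}$.*

*Then (P) holds.*

*Proof.* For $x\in G$, Hölder's inequality, Lemma 4 and (a) give $R_T(\bar V1_{G^c})(x)\le A_1S(x)^\beta$ for some $A_1\geq 1$. For $x\notin G$, (4) gives $R_T\bar V(x)\le\bar V(x)/2$. By (9), the function $\Lambda=\bar V1_{G^c}+4A_1S^\beta$ therefore satisfies
$$R_T\Lambda\le\tfrac12\Lambda+CN^{-2\epsilon}.$$

Next, there is $A_2$ such that, for all $x,y$,
$$\mathcal W_{\phi(d)}(\delta_xR_T,\delta_yR_T)\le\kappa\,\phi(d(x,y))+A_2(\Lambda(x)+\Lambda(y)).$$
On $G\times G$ this follows from (b), since $S\le4\bar M$ there and $\beta\le1/4$. Elsewhere it follows from $\phi(d)\le A\Sigma$ and (4).

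Define the metric $\Psi(x,y)=\phi(d(x,y))+4A_21_{x\ne y}(\Lambda(x)+\Lambda(y))$. For $x\ne y$, the last two displays give
$$\mathcal W_\Psi(\delta_xR_T,\delta_yR_T)\le\kappa\,\phi(d(x,y))+3A_2(\Lambda(x)+\Lambda(y))+CN^{-2\epsilon}.$$
Since $\phi(d(x,y))\ge N^{-\epsilon}$, for large $N$ the right side is at most $\max(\frac{1+\kappa}2,\frac34)\,\Psi(x,y)$. Iterating, and using $d^\epsilon\le\Psi\le C\Sigma$ and (4), we obtain
$$\mathcal W_{d^\epsilon}(\mu R_t,\nu R_t)\le Ce^{-ct}\big(\mu(\bar V)+\nu(\bar V)\big)\qquad(t\ge0). \tag{10}$$

It remains to deduce (P) from (10). Since $d^\epsilon\ge N^{-\epsilon}1_{x\ne y}$, the laws $\delta_xR_t$ are Cauchy in total variation, and their limit $\pi_N$ does not depend on $x$. It is thus the unique invariant law. Lemma 4 and Fatou's lemma give $\pi_N(\bar V^q)\le C$.

Take a $d^\epsilon$-optimal coupling of $\delta_xR_t$ and $\pi_N$. Put $u=e^{-ct}\bar V(x)$, with $c>0$ small. Hölder's inequality, Lemma 4 and (10) give
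$$\mathbb E\Delta\le2\|\Sigma\|_{L^q}\min(1,\mathbb Ed^\epsilon)^\beta\le C(1+u)\min(1,u)^\beta\le Ce^{-c\beta t}\bar V(x).\qquad∎$$

## 4. Proof of Theorem 1

### 4.1 Preliminaries

Let $X$ be admissible, and suppose particle $i$ jumps with $K_{\nu_s}$ for a predictable process $\nu_s$. Decompose the change of $V(X^i)$ into increments along segments and jumps. Given the clocks, the former have mean at most that of $\int\ell(X^i_s)\,ds$. The latter have compensator $\lambda(K_{\nu_s}V-V)(X^i_s)\,ds$. By (H1′), the function $f(t)=\mathbb EV(X^i_t)$ satisfies $df\le-\rho(f-\eta\,\mathbb E\nu_t(V)-M)\,dt$. Therefore
$$\mathbb EV(X^i_t)\le e^{-\rho t}V(x_i)+\rho\int_0^te^{-\rho(t-s)}\big(\eta\,\mathbb E\nu_s(V)+M\big)\,ds. \tag{11}$$
In particular (H1) holds.

Pinsker's inequality and (E) give
$$\tfrac12\|K_\mu(u,\cdot)-K_\nu(u,\cdot)\|\le\Big|\int\psi(u,\cdot)\,d(\mu-\nu)\Big|\le L\|\mu-\nu\|_V. \tag{12}$$
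By (11) and (12), [M, Theorem 2] applies; it requires no smallness. It states that (1) is well posed in $\mathcal P_V$ and that
$$m_t(V)\le e^{-\bar\rho t}m_0(V)+(1-e^{-\bar\rho t})\bar M.$$
Thus $\Phi_t$ preserves $\mathcal B$. Let $R^m_{s,t}$ be the transition kernel of a single particle that jumps with $K_{m_r}$ at time $r$. Then $m_t=m_0R^m_{0,t}$.

### 4.2 Comparison with independent particles

Let $X_0$ have independent coordinates with average law $m_0\in\mathcal P_V$, and put $m_t=\Phi_tm_0$. Let $\bar X$ start from $X_0$ and jump with $K_{m_t}$. Its coordinates are independent, and their laws $m^j_t$ have average $m_t$. Take the basic coupling of the particle system $X$ with $\bar X$.

If $X^i_s=\bar X^i_s$, then (12) gives
$$e_i(s)\le L\,d(X_s,\bar X_s)+\Big|\frac1N\sum_j\int\psi(\bar X^i_s,v)\,(\delta_{\bar X^j_s}-m^j_s)(dv)\Big|.$$
When $\chi_s=1$, the term $j=i$ contributes at most $L(\sqrt H+\sqrt{m_s(V)})/\sqrt N$. Given $\bar X_s^i$, the other terms are independent and centred, and their contribution has second moment at most $L^2m_s(V)/N$.

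So Lemma 7 applies with $A=LH$ and $A'=C/\sqrt N$. Since $d(X_t,\bar X_t)\le B_t$,
$$\mathbb E[d(X_t,\bar X_t);\tau>t]\le CN^{-1/2}\qquad(t\le T). \tag{13}$$
Here $C$ also depends on $H$ and on an upper bound for $m_0(V)$.

Now take $X_0=x\in G$ and $T\ge T_0$. Then $\mathbb E\bar V(\bar X_T)=m_T(V)\le2\bar M$, and $\bar V(X_T)\le\bar V(\bar X_T)+d(X_T,\bar X_T)$. By (6), (7) and (13),
$$R_T(x,G^c)\le CS(x)+CN^{-1/2}\le C'S(x).$$
This is condition (a) of Proposition 8.

### 4.3 (S) implies (P)

We verify condition (b). Fix distinct $x,y\in G$, and put $r=d(x,y)$ and $\mathsf s=S(x)+S(y)$.

**Step 1: contraction up to an error $N^{-1/2}$.** Let $m_t=\Phi_t\mu_x$ and $h_t=\Phi_t\mu_y$.

Two single particles that both jump with $K_{m_t}$ never split under the basic coupling. Since $m_t\in\mathcal B$, (11) shows that the sum of their weights satisfies the drift condition of Lemma 6 with $b=8\bar M$. The level $2b$ is covered by (H3). Using (3) between grid times, we get, for every $\sigma$ of mass zero,
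$$\|\sigma R^m_{s,t}\|_V\le Ce^{-c(t-s)}\|\sigma\|_V .$$

Duhamel's formula reads
$$R^m_{0,T}-R^h_{0,T}=\lambda\int_0^TR^h_{0,s}(K_{m_s}-K_{h_s})R^m_{s,T}\,ds.$$
By (S), $\|m_s-h_s\|_V\le Ce^{-cs}r$. Together with (H2), (11) and (12), this gives
$$\|\delta_uR^m_{0,T}-\delta_uR^h_{0,T}\|_V\le CTe^{-cT}V(u)\,r.$$

Let $\bar X,\bar Y$ be the independent systems of Section 4.2 started at $x,y$. Coupling each coordinate maximally at time $T$ gives
$$\mathbb E\,d(\bar X_T,\bar Y_T)=\frac1N\sum_i\|\delta_{x_i}R^m_{0,T}-\delta_{y_i}R^h_{0,T}\|_V\le C(1+T)e^{-cT}r.$$
The constants here do not depend on $T$. **Fix $T\ge T_0$** so that this bound is at most $r/4$ and the factor $Ce^{-cT}$ in (8) is at most $1/4$.

For $\epsilon'\in\{\epsilon,2\epsilon\}$, the triangle inequality, Jensen's inequality, (7) and (13) now give
$$\mathcal W_{d^{\epsilon'}}(\delta_xR_T,\delta_yR_T)\le(r/4)^{\epsilon'}+C_1N^{-\epsilon'/2}+C\mathsf s^{1/2}. \tag{14}$$

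**Step 2: a change of measure.** Consider paired processes $(X,Y)$ on $[0,T]$, started at $(x,y)$, with the following rule at a ring $s$ of clock $i$:

- Draw $Y^i_s$ from $K_\nu(Y^i_{s-},\cdot)$, where $\nu$ is specified below.
- If $X^i_{s-}=Y^i_{s-}$, set $X^i_s=Y^i_s$. Otherwise draw $X^i_s$ independently from $K_{\mu_{X_{s-}}}(X^i_{s-},\cdot)$.

No split can occur. We define three laws for the clocks and draws by the choice of $\nu$:

- Under $\mathbb P$, $\nu=\mu_{X_{s-}}$. Then $X$ is the particle system.
- Under $\mathbb P'$, $\nu=\mu_{Y_{s-}}$. Then $Y$ is the particle system.
- Under $\mathbb P^a$, where $a>0$, $\nu=\mu_{Y_{s-}}$ if $d(X_{s-},Y_{s-})\le a$, and $\nu=\mu_{X_{s-}}$ otherwise.

Under $\mathbb P$, the pair $(X,Y)$ is Markov at grid times, and (11) holds for $Y^i$ with $\nu_s(V)=\bar V(X_s)$. So $V(Y^i)+\frac{2\eta}{1-\eta}\bar V(X)$ satisfies the drift bound (5), and the proof of (8) applies with the same constants. As there are no splits,
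$$\mathbb E_{\mathbb P}\,d(X_T,Y_T)\le r/4. \tag{15}$$

Let $\Omega_a$ be the event that $d(X_{s-},Y_{s-})\le a$ at all rings. The measures $\mathbb P'$ and $\mathbb P^a$ agree on $\Omega_a$. Lemma 5 and the absence of splits give the first bound below. The chain rule for relative entropy and (E) give the second:
$$\mathbb P(\Omega_a^c)\le\frac{r\,\mathbb E\Xi}a,\qquad \mathrm{KL}(\mathbb P\,\|\,\mathbb P^a)\le\lambda NTL^2a^2 .$$

Let $\Gamma_0$ be the image of the sub-probability $\mathbb P\wedge\mathbb P'$ under $(X_T,Y_T)$, and let $1-\mathsf p$ be its mass. We have $\mathbb P\wedge\mathbb P'\ge1_{\Omega_a}(\mathbb P\wedge\mathbb P^a)$. Pinsker's inequality therefore gives $\mathsf p\le C(\sqrt Na+r/a)$. Optimizing in $a$,
$$\mathsf p\le C(\sqrt Nr)^{1/2}. \tag{16}$$

We also claim that for each $A_0<\infty$ there is $p_0>0$, independent of $N$, such that
$$\sqrt Nr\le A_0\quad\Longrightarrow\quad\Gamma_0(d\le r/2)\ge p_0. \tag{17}$$
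To see this, take $a=4r\,\mathbb E\Xi$. By (15), the event $\Omega_a\cap\{d(X_T,Y_T)\le r/2\}$ has $\mathbb P$-probability at least $1/4$. The relative entropy is at most a constant $\mathcal K=\mathcal K(A_0)$, so the positive part of $\log(d\mathbb P/d\mathbb P^a)$ has $\mathbb P$-mean at most $\mathcal K+1$. It thus exceeds $8(\mathcal K+1)$ with probability at most $1/8$. This proves (17) with $p_0=\frac18e^{-8(\mathcal K+1)}$.

The marginals of $\Gamma_0$ are dominated by $\delta_xR_T$ and $\delta_yR_T$. Let $\Gamma_1$ be a $d^{2\epsilon}$-optimal coupling of the two remainders, which have mass $\mathsf p$. Then $\Gamma=\Gamma_0+\Gamma_1$ is a coupling of $\delta_xR_T$ and $\delta_yR_T$. The seminorm property of $\mathcal W_{d^{2\epsilon}}$, with (14) and (15), gives
$$\Gamma_1(d^{2\epsilon})\le\mathcal W_{d^{2\epsilon}}(\delta_xR_T,\delta_yR_T)+\Gamma_0(d^{2\epsilon})\le2r^{2\epsilon}+CN^{-\epsilon}+C\mathsf s^{1/2}. \tag{18}$$

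**Step 3: choice of the cost.** Rescale by setting
$$z=(\sqrt Nr)^\epsilon,\qquad Z=\big(\sqrt N\,d(X_T,Y_T)\big)^\epsilon,\qquad \mathsf e=N^{\epsilon/2}\mathsf s^{1/4}.$$
Put $\kappa_0=2^{-\epsilon}$, $\kappa_1=(1+\kappa_0)/2$ and $z_1=2C_1/(1-\kappa_0)$.

If $z\ge z_1$, then (14) provides a coupling with
$$\mathbb EZ\le\kappa_1z+C\mathsf e. \tag{19}$$

If $z\le z_1$, use $\Gamma$. By (15), $\Gamma_0(Z)\le\kappa_0z$. By (16), $\mathsf p^{1/2}\le Cz^{1/(4\epsilon)}\le C'z^2$. By Cauchy–Schwarz and (18), $\Gamma_1(Z)\le\mathsf p^{1/2}(2z^2+C+C\mathsf e^2)^{1/2}$. Together with (17) for $A_0=z_1^{1/\epsilon}$, this yields
$$\mathbb EZ\le\kappa_0z+C_2z^2+C\mathsf e,\qquad \Gamma(Z\le\kappa_0z)\ge p_0. \tag{20}$$
In particular, (19) also holds for $z\le z_0:=\min\{z_1,(1-\kappa_0)/(2C_2)\}$.

Choose $k$ so that $p_0e^{k(1-\kappa_0)z_0}\ge2$. Then choose $B$ so that $Be^{-kz_1}\ge C_2z_1^2+z_1$. Define
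$$F(z)=z+B(1-e^{-kz}).$$
This function is concave, with $1\le F'\le1+Bk$.

If $z\le z_0$ or $z\ge z_1$, Jensen's inequality and (19) give
$$\mathbb EF(Z)\le F(z)-(1-\kappa_1)z+C\mathsf e. \tag{21}$$
If $z_0<z<z_1$, then (20) gives $\mathbb Ee^{-kZ}\ge p_0e^{-k\kappa_0z}\ge2e^{-kz}$. Hence
$$\mathbb EF(Z)\le F(z)+C_2z_1^2-Be^{-kz_1}+C\mathsf e\le F(z)-z_1+C\mathsf e,$$
so (21) holds in this case too.

Since $F(z)\le(1+Bk)z$, we conclude that $\mathbb EF(Z)\le\kappa F(z)+C\mathsf e$, with $\kappa<1$ independent of $N$. Multiplying by $N^{-\epsilon/2}$ gives condition (b) for the concave function
$$\phi(r)=N^{-\epsilon/2}F(N^{\epsilon/2}r^\epsilon),$$
which satisfies $r^\epsilon\le\phi(r)\le(1+Bk)r^\epsilon$. Proposition 8 gives (P).

### 4.4 (P) implies (N)

Let $X_0\sim\mu^{\otimes N}$, and use Section 4.2 with $H=\mu(V)\,\mathbb E\Xi+1$. Lemma 5 and the law of large numbers give $\mathbb P(\tau\le T)\to0$ as $N\to\infty$. By (13), $\mathbb E\mu_{X_t}\to\Phi_t\mu$ in total variation for every $t$.

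If $Y_0\sim\nu^{\otimes N}$, then (P) gives
$$\|\mathbb E\mu_{X_t}-\mathbb E\mu_{Y_t}\|_V\le\mathcal W_d(\mu^{\otimes N}R_t,\nu^{\otimes N}R_t)\le Ce^{-ct}(\mu(V)+\nu(V)).$$
By lower semicontinuity, the same bound holds for $\|\Phi_t\mu-\Phi_t\nu\|_V$.

Taking $\nu=\Phi_s\mu$ shows that $\Phi_t\mu$ converges in $V$-norm, and the limit $\mu_*$ does not depend on $\mu$. By (H2) and (12), the map $\mu\mapsto\mu K_\mu$ is locally Lipschitz in $V$-norm. So (1) and Gronwall's lemma show that $\Phi_t$ is continuous. Hence $\mu_*$ is an equilibrium, and (N) follows.

### 4.5 Under (D), (N) implies (LS), and (LS) implies (S)

This part does not use (E). Let $\mu_*$ be the equilibrium; it satisfies $\mu_*(V)\le\bar M$. Apply (D) with $\nu=\mu_*$ and $\mu=\mu_*+\vartheta(\delta_u-\mu_*)$, and let $\vartheta\to0$. This shows that $D$, and hence $Q_t$, preserves measures of mass zero.

For two solutions $m,h$ in $\mathcal B$, variation of constants in (1) shows that $\sigma_t=m_t-h_t$ satisfies
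$$\sigma_t=\sigma_0Q_t+\int_0^t\mathsf r_sQ_{t-s}\,ds,\qquad \|\mathsf r_s\|_V\le C\big(\|m_s-\mu_*\|_V+\|h_s-\mu_*\|_V\big)\|\sigma_s\|_V, \tag{22}$$
where $\mathsf r_s$ has mass zero. Under (LS), the bracket tends to zero uniformly over initial data in $\mathcal B$. Gronwall's lemma applied to $e^{ct}\|\sigma_t\|_V$ then gives (S).

Now assume (N), with rate $c$. The first half of (LS) is immediate. Let $\omega_0$ be the exponential growth bound of $Q_t$ on measures of mass zero. Suppose for a contradiction that $\omega_0\ge0$, and put $\omega=\omega_0+c/4$. For $u\in E$ and large $t$, take
$$h_0=\mu_*,\qquad m_0=\mu_*+\vartheta\,\frac{\delta_u-\mu_*}{V(u)}\in\mathcal B,\qquad \vartheta=e^{-(\omega+c/2)t}.$$
By (22), the function $f(s)=e^{-\omega s}\|\sigma_s\|_V$ satisfies
$$f(s)\le C\vartheta+C\int_0^se^{\omega v}f(v)^2\,dv.$$
Since $\vartheta e^{\omega t}\to0$, comparison with the corresponding differential equation gives $f\le2C\vartheta$ on $[0,t]$, for large $t$ and uniformly in $u$.

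The integral in (22) therefore has norm at most $C\vartheta^2e^{2\omega t}=Ce^{-ct}$. By (N), $\|\sigma_t\|_V\le Ce^{-ct}$ as well. Dividing by $\vartheta$ gives
$$\|(\delta_u-\mu_*)Q_t\|_V\le Ce^{(\omega_0-c/4)t}V(u).$$
Every $\sigma$ of mass zero equals $\int\sigma(du)(\delta_u-\mu_*)$. So the growth bound is at most $\omega_0-c/4$, a contradiction. Thus $\omega_0<0$, which is (LS). This completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 2

Fix $T\ge T_0$ so that the factor in (8) is at most $1/4$. This fixes $H$. We verify the conditions of Proposition 8 with $\phi(r)=r^\epsilon$.

**Condition (b).** Take the basic coupling of two particle systems started at $x,y\in G$. If $\chi_s=1$ and $X^i_s=Y^i_s$, then (2) gives $e_i(s)\le\theta H\,d(X_s,Y_s)$. So Lemma 7 applies with $A=\theta H^2$ and $A'=0$. For small $\theta$ it gives $\mathbb E[B_T;\tau>T]\le d(x,y)/4$.

If $X^i_T\ne Y^i_T$, then either $U^i$ holds or $i$ has split. With (8), this gives $\mathbb E[d(X_T,Y_T);\tau>T]\le d(x,y)/2$. Jensen's inequality and (7) yield (b) with $\kappa=2^{-\epsilon}$.

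**Condition (a).** Fix $x\in G$, and let $x^{i\to u}$ denote $x$ with coordinate $i$ replaced by $u$. Let $\bar X$ be the system of independent particles, started at $x$, in which particle $i$ at position $u$ jumps with $K_i(x^{i\to u},\cdot)$. Take its basic coupling with the particle system $X$ started at $x$.

If $\chi_s=1$ and $X^i_{s-}=\bar X^i_{s-}=u$, then $\bar V(x^{i\to u})\le2H$. So (2) gives $e_i(s)\le3\theta H$.

Let $\iota_i$ be the indicator that some ring of $i$ in $[0,T]$ has mark at most $3\theta H$. On $\{\tau>T\}$, only particles with $\iota_i=1$ can split. Applying Lemma 5 to both systems, we have on this event
$$|\bar V(X_T)-\bar V(\bar X_T)|\le\frac1N\sum_i\iota_i(\Xi_i+\bar\Xi_i)V_i(x_i).$$
For small $\theta$,
$$\mathbb E[\iota_i\Xi_i]\le\|\Xi\|_{L^q}(3\theta H\lambda T)^\beta\le\tfrac1{32},$$
and the same holds for $\bar\Xi_i$. So the right side above has mean at most $\bar M/4$.

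Each of the three families $(\iota_i\Xi_i)_i$, $(\iota_i\bar\Xi_i)_i$ and $(V_i(\bar X^i_T))_i$ consists of independent variables. With $v=\mathbb E\bar V(\bar X_T)$, (6) and (7) give
$$\mathbb P\big(|\bar V(X_T)-v|>\bar M/2\big)\le C_3S(x).$$
If $C_3S(x)\le1/3$, then $\frac23(v-\bar M/2)\le\mathbb E\bar V(X_T)\le2\bar M$. Hence $v+\bar M/2\le4\bar M$, and $R_T(x,G^c)\le C_3S(x)$. Otherwise $R_T(x,G^c)\le3C_3S(x)$ trivially. This proves (a).

Proposition 8 gives (P) for $N\ge N_0$, where $N_0$ does not depend on the small parameter $\theta$.

**The case $N<N_0$.** Use the basic coupling from $x,y\in G$, and make three choices in order.

1. By (8), choose a horizon $T'$ such that $\sum_i\mathbb P(U^i)\le1/4$ for all $N<N_0$.
2. By Lemma 5 and Markov's inequality, choose a level $H'$ whose stopping time $\tau'$ satisfies $\mathbb P(\tau'\le T')\le1/4$.
3. Before $\tau'$, each ring causes a split with probability at most $2\theta H'$. Decrease $\theta_*$ so that $2\theta_*H'\lambda N_0T'\le1/4$.

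Then $\mathbb P(X_{T'}=Y_{T'})\ge1/4$, and equal configurations stay equal. Apply Lemma 6 with $w_k=\Sigma(X_{kT'},Y_{kT'})$, $U_k=\{X_{kT'}\ne Y_{kT'}\}$ and $b=2\bar M$. Since $d^\epsilon\le\Sigma1_{x\ne y}$, this gives (10), and hence (P). ∎

## 6. Proof of Theorem 3

### 6.1 A first moment is not enough

A particle has a *level* $v\in\{1,2,4,\dots\}$ and is either healthy or infected. Give this countable space any compact metrizable topology, and set $V=v$.

In the free motion, a particle is *refreshed* at rate 1. It becomes healthy and draws a new level from the law $\varpi(2^k)\propto2^{-k}(k+1)^{-2}$. There are two interacting jumps:

- the level doubles at rate $\min(4,\theta\,\nu(V)/v)$;
- the particle becomes infected at rate $\min(1,\theta\,\nu(V1_{\rm infected}))$.

Take $\lambda=5$, $\gamma=2$, $M=\rho_*=\varpi(V)<\infty$, $\rho=t_0=1$, $\eta=1/2$, $\alpha=1-e^{-1}$ and $\ell=M-V$. Then (H1′), (H1), (H2), (H3) and (H4$_1$) hold. Also $\|K_\mu(u,\cdot)-K_\nu(u,\cdot)\|\le\theta\|\mu-\nu\|_V$, which implies (2).

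Put $k=\lceil6\log\log N\rceil$, $t_1=1+k/2$ and $t_2=t_1+2$.

**Claim.** *For large $N$, from any configuration with an infected particle, at least $\sqrt N$ particles are infected at time $t_2$ with probability at least $(\log N)^{-C}$.*

To prove this, realize refreshments, doublings and infections by independent Poisson clocks of rates $1,4,1$, with thinning. Suppose particle 1 is infected. Consider three independent events.

1. Particle 1 is not refreshed in $[0,t_2]$. This has probability $e^{-t_2}$.
2. Some particle $j$ with $2\le j\le N/2$ is refreshed exactly once in $[0,t_2]$, before time 1, and to a level at least $4N2^k/\theta$. Each $j$ does so with probability at least $N^{-1}(\log N)^{-C}$. So the event has probability at least $(\log N)^{-C'}$.
3. At least $fN$ particles $j>N/2$ are *carriers*, where $f=e^{-t_2}/8$. A carrier is a particle that is not refreshed in $[0,t_2]$ and whose doubling clock rings at least $k$ times in $[1,t_1]$. Each $j$ is a carrier with probability at least $e^{-t_2}/2$, so this event has probability tending to one.

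Suppose all three events hold. During $[1,t_1]$ we have $\theta\bar V\ge4\cdot2^k$, so every proposed doubling at a level at most $2^k$ is accepted. All carriers therefore have level at least $2^k$ throughout $[t_1,t_2]$.

Condition on the refreshments and doublings, which do not depend on the infection clocks. Because particle 1 is infected, each healthy carrier is infected at rate at least $\theta/N$. So some carrier is infected by time $t_1+1$ with probability at least $1-e^{-f\theta}\ge(\log N)^{-C}$.

While $j<\sqrt N$ carriers are infected, another becomes infected at rate at least
$$\frac{fN}2\cdot\frac{\theta2^kj}N\ge2j\log N .$$
The last inequality holds for large $N$ because $6(\log2-\frac12)>1$. The mean time needed to reach $\sqrt N$ infected carriers is thus at most $\sum_{j<\sqrt N}(2j\log N)^{-1}\le1/2$. Markov's inequality proves the claim.

Among $\sqrt N$ infected particles, at least one avoids refreshment for a further time $\frac12\log N$, with probability at least $1-e^{-1}$. Repeating this cycle, the infection is present at time $t$ with probability at least
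$$\exp\big(-C(1+t/\log N)\log\log N\big).$$
A healthy configuration stays healthy. Taking $x$ infected and $y$ healthy proves (a). ∎

### 6.2 Total variation smoothness is not enough

This example hides the initial condition by secret sharing. Let $\mathbb T=\mathbb R/\mathbb Z$, $E=\mathbb T^2$, $V=1$, $\lambda=1$ and $n=64$. A state $(s,r)$ consists of a *secret* $s$ and a *key* $r$. Its two *shares* are $r$ and $s+r$.

The free motion refreshes the state at rate 1 to the uniform law $\mathsf U$, so (H3) holds. Let $J:\mathbb T^{2n}\to\mathbb T$ interlace binary digits. It is a Borel injection that maps the uniform law to the uniform law.

The kernel $K_\nu$ does not depend on the current state. It samples $2n$ independent states from $\nu$, and reads the first share of $n$ of them and the second share of the other $n$. The new secret is $J$ applied to these readings, and the new key is fresh and uniform. Since $K_\nu$ is polynomial in $\nu$, it is Lipschitz in total variation and satisfies (D).

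**The limit is stable.** Equation (1) becomes
$$m_t=e^{-2t}m_0+\int_0^te^{-2(t-s)}(\mathsf U+K_{m_s})\,ds.$$
Under the integral term, the key is uniform and independent of the secret, so each share is uniform. Hence $\|K_{m_t}-\mathsf U\|\le4ne^{-2t}$, and $\|m_t-\mathsf U\|\le(2+4nt)e^{-2t}$. This is (N), and Section 4.5 gives (S).

**The particle system mixes slowly.** Fix $t$ and call all $2N$ shares at time $t$ *known*. Run time backwards with the following rule.

- On passing a refreshment or jump of particle $i$, both its shares become unknown.
- If this was a jump, and both shares of $i$ were known just after it, then the $2n$ shares read in that jump become known.

The second rule is justified because the two shares determine the secret and $J$ is injective. Every known share is thus obtained from $X_t$ by finitely many additions, subtractions and applications of components of $J^{-1}$. These decoding maps form a fixed countable family $\mathcal D$.

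Let $Y$ be the number of unknown shares. Backward events occur at rate $2N$. Each raises $Y$ by at most 2 and changes it by at most $2n$. At least $N-Y$ particles have both shares known. For $N\ge n$, a jump reads any given share with probability at least $n/(2N)$. So, for $N/4\le Y\le N/2$, the drift of $Y$ is at most
$$4N-\frac{n\,Y(N-Y)}{2N}\le-2N.$$
For a small constant $c_0>0$, the process $e^{c_0Y}$ therefore has nonpositive drift in this range. Below this range its drift is at most $CNe^{c_0N/4}$. By optional stopping, $Y$ exceeds $N/2$ within backward time $t$ with probability at most $(1+CNt)e^{-c_0N/4}$.

Consequently, for $t\le e^{c_0N/8}$ and large $N$, some particle has both shares known at time 0 with probability at least $1/2$. Suppose all initial secrets equal $s_0$. Then $X_t$ lies in
$$A_{s_0}=\bigcup_{\varphi\in\mathcal D}\{\varphi=s_0\}$$
with probability at least $1/2$.

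For fixed $N$, the invariant law $\pi_N$ exists and is unique by Doeblin's theorem. Under $\pi_N$, each $\varphi\in\mathcal D$ has at most countably many atoms. So $\pi_N(A_{s_0})=0$ for all but countably many $s_0$. For such $s_0$ we get $\|\delta_xR_t-\pi_N\|\ge1$, which proves (b). ∎
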